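\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title{Sharpened Hausdorff--Young inequalities on binary cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crmari\'c, Kova\v{c}, and Shiraki found the largest exponent $p$ for which the Fourier transform is a contraction from $\ell^p(\{0,1\}^d)$ to $\textup{L}^q(\mathbb{T}^d)$. We strengthen their endpoint inequality in two ways, for every real $q>2$ and with constants independent of $d$. First, a fixed power of the $\ell^p$ norm can be replaced with the same power of the largest normalized sum of the function's modulus over an affine subcube. This gives an inverse theorem with polynomial bounds: if the additive energy of $A\subseteq\{0,1\}^d$ is within a factor $K$ of the sharp upper bound, then some affine subcube $Q$ satisfies $|A\cap Q|\geq K^{-C}\max\{|A|,|Q|\}$. Second, we determine all extremizers and show that the deficit controls the square of the distance from them.
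\end{abstract}

\maketitle

\section{Introduction}
Once an inequality is known in its sharp form, one wants to find the functions that come close to equality and to turn the answer into a stronger inequality. For the Hausdorff--Young inequality on $\R^d$ this was done by Christ \cite{Chr14}, while on $\Z^d$ Charalambides and Christ \cite{CC11} showed that near-extremizers concentrate at one point. We study the same question for the sharp inequality on binary cubes due to Crmari\'c, Kova\v{c}, and Shiraki \cite{CKS25}. Here the extremizers come in all sizes, and our main result applies arbitrarily far from equality.

\subsection{A refined Hausdorff--Young inequality}
Throughout the paper $f\colon\Z^d\to\mathbb{C}$ vanishes outside $\{0,1\}^d$ and
\[ \widehat f(\xi):=\sum_{x}f(x)e^{-2\pi i x\cdot\xi},\quad \xi\in\T^d. \]
We write $\|f\|_p$ and $\|\widehat f\|_q$ for the norms in $\ell^p(\Z^d)$ and $\textup{L}^q(\T^d)$, and primes denote conjugate exponents. For $q\in(2,\infty)$ we always put
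\[ p=p(q):=\frac{q}{\log_2\binom{q}{q/2}},\quad\text{where }\binom{q}{q/2}:=\frac{\Gamma(q+1)}{\Gamma(q/2+1)^2}. \]
The main result of \cite{CKS25} states that
\begin{equation}\label{eq:CKS}
\|\widehat f\|_q\leq\|f\|_p
\end{equation}
in every dimension, and that $p$ cannot be increased. From \cite[Sections 2 and 3.1]{CKS25} we also take
\begin{equation}\label{eq:exponents}
q'<p<2\quad\text{and}\quad \int|1+z|^q\dd z=2^{q/p},
\end{equation}
where $\textup{d}z$ is the uniform probability measure on the unit circle.

Inequality \eqref{eq:CKS} was preceded by the work of Kane and Tao \cite{KT17} for $q=4$, and of de Dios Pont, Greenfeld, Ivanisvili, and Madrid \cite{DGIM21} and Kova\v{c} \cite{Kov23} for even $q$. Related recent papers treat convolutions \cite{BIMP25}, a nonlinear Fourier transform \cite{CR26}, and larger cubes \cite{SS26}. We know of no earlier description of the functions that nearly attain equality in \eqref{eq:CKS}, even for $q=4$ and indicator functions.

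By an (affine) \emph{subcube} we mean a set
\begin{equation}\label{eq:subcube}
Q=\{x_0+\epsilon_1v_1+\cdots+\epsilon_nv_n:\epsilon_1,\ldots,\epsilon_n\in\{0,1\}\}\subseteq\{0,1\}^d,
\end{equation}
where $n\geq0$ and the \emph{directions} $v_j\in\{-1,0,1\}^d$ are nonzero and have pairwise disjoint supports. Thus, subcubes are cut out by equations of the form $x_i=0$, $x_i=1$, $x_i=x_j$, and $x_i=1-x_j$. Define
\[ \|f\|_{*}:=\max_{Q}|Q|^{-1/p'}\sum_{x\in Q}|f(x)|, \]
the maximum being over all subcubes. Norms of this kind are familiar from refined restriction estimates \cite{MVV99}.

\begin{theorem}\label{thm:main}
For every $q\in(2,\infty)$ there exists $\theta=\theta(q)\in(0,1)$ such that
\begin{equation}\label{eq:refined}
\|\widehat f\|_q\leq\|f\|_p^{1-\theta}\,\|f\|_*^{\theta}
\end{equation}
holds for every $d$ and every complex function $f$ supported in $\{0,1\}^d$. If $f\geq0$, then also $\|f\|_*\leq\|\widehat f\|_q$.
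\end{theorem}

H\"older's inequality gives $\|f\|_*\leq\|f\|_p$, so \eqref{eq:refined} contains \eqref{eq:CKS}, with no loss in the constant. For nonnegative $f$ with $\|f\|_p=1$ the theorem determines $\|\widehat f\|_q$ up to a fixed power. No such improvement is possible at $q=2$, where \eqref{eq:CKS} is Plancherel's identity.

For real $\kappa>1$ the generalized additive energy of a set is $E_\kappa(A):=\|\widehat{\one_A}\|_{2\kappa}^{2\kappa}$. In particular, $E_2(A)$ counts the solutions of $a_1+a_2=a_3+a_4$ in $A$. Inequality \eqref{eq:CKS} gives $E_\kappa(A)\leq|A|^{r(\kappa)}$ with $r(\kappa)=\log_2\binom{2\kappa}{\kappa}$, and we obtain the corresponding inverse theorem.

\begin{corollary}\label{cor:energy}
For every $\kappa\in(1,\infty)$ there exists $C=C(\kappa)$ with the following property. If $K\geq1$ and a nonempty set $A\subseteq\{0,1\}^d$ satisfies $E_\kappa(A)\geq K^{-1}|A|^{r(\kappa)}$, then there is a subcube $Q$ with
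\[ |A\cap Q|\geq K^{-C}\max\{|A|,|Q|\}. \]
Conversely, $|A\cap Q|\geq K^{-1}\max\{|A|,|Q|\}$ implies $E_\kappa(A)\geq K^{-2\kappa}|A|^{r(\kappa)}$.
\end{corollary}

The converse shows that the dependence on $K$ is optimal apart from the value of $C$. Note that $r(2)=\log_26<3$, so these energies can be exponentially smaller than $|A|^3$, and the Balog--Szemer\'edi--Gowers and polynomial Freiman--Ruzsa theorems do not give such a conclusion.

Theorem \ref{thm:main} has two ingredients. The first passes from an arbitrary exponent to $q=4$, where the norm counts additive quadruples. We write $p_4:=p(4)=4/\log_26$.

\begin{proposition}\label{prop:transfer}
For every $q\in(2,\infty)$ there exists $\gamma=\gamma(q)\in(0,1)$ such that, whenever $\|f\|_p=1$ and $g=|f|^{p/p_4}$, one has $\|\widehat f\|_q\leq\|\widehat g\|_4^{\gamma}$.
\end{proposition}

Ordinary interpolation between exponents would lose a factor exponential in $d$, because the boundary of the range found in \cite{CKS25} is curved. The second ingredient is an entropic inverse theorem. Here $D$ is the relative entropy and $U_Q$ is the uniform distribution on $Q$.

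\begin{proposition}\label{prop:entropy}
There is an absolute constant $C\geq1$ with the following property. For every probability distribution $\nu_0$ on $\{0,1\}^d$ there exist a subcube $Q$ and a probability distribution $\nu'$ on $Q$ such that
\[ D(\nu'\,\|\,\nu_0)+D(\nu'\,\|\,U_Q)\leq -C\log_2\big\|\widehat{\nu_0^{1/p_4}}\big\|_4. \]
\end{proposition}

Its proof starts by passing to the optimizer of a penalized functional, an idea we take from Gowers, Green, Manners, and Tao \cite{GGMT25}. It also uses the known links between entropy, Brascamp--Lieb inequalities, and hypercontractivity \cite{AG76,CC09}. The removal of maximal blocks of low entropy is borrowed from communication complexity \cite{GLMWZ16}.

\subsection{Extremizers and stability}
The right hand side of \eqref{eq:refined} does not see the phase of $f$. Near equality we can recover the phase as well. Let $\mathcal{E}$ be the set of functions $x\mapsto c\,e^{2\pi ix\cdot\xi}\one_Q(x)$, where $c\in\mathbb{C}$, $\xi\in\T^d$, and $Q$ is a subcube. For $f\neq0$ put
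\[ \rho(f):=\inf_{e\in\mathcal{E}}\frac{\|f-e\|_p}{\|f\|_p}. \]

\begin{theorem}\label{thm:stability}
For every $q\in(2,\infty)$ there exists $c=c(q)>0$ such that
\[ \|\widehat f\|_q\leq\big(1-c\,\rho(f)^2\big)\|f\|_p \]
for every $d$ and every nonzero $f$ supported in $\{0,1\}^d$. Equality holds in \eqref{eq:CKS} precisely when $f\in\mathcal{E}$.
\end{theorem}

The power $2$ cannot be lowered, as one sees from $d=1$, $f(0)=1$, $f(1)=1+\varepsilon$. The proof combines a local analysis in the manner of \cite{BE91,Chr14} with an induction on the dimension, such as Ellis \cite{Ell11} used for the edge-isoperimetric inequality.

Both theorems rest on a strict form of the two-point inequality.

\begin{lemma}\label{lm:twopoint}
For every $q\in(2,\infty)$ there exists $c>0$ such that, for all $x\in[0,1]$,
\[ \big\|(1-x)^{1/p}+x^{1/p}z\big\|_{\textup{L}^q(\textup{d}z)}\leq1-c\,x(1-x)(1-2x)^2. \]
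\end{lemma}

This is implicit in \cite[Section 4]{CKS25}, where a differential equation is verified by computer. We follow the same idea, which originates in \cite{Kov23}, in a variable that allows a short proof by hand.

\subsection{A comment on the remaining questions}
We do not compute $\theta(q)$ or $c(q)$, and we do not know their best values. Theorem \ref{thm:main} is two-sided only for nonnegative functions: far from equality we describe $|f|$, but not the phase of $f$.

Below, $\log$ and all entropies are in base $2$. Implicit constants depend at most on $q$. We allow $d=0$, and for $d\geq1$ we write $f_j:=f(\cdot,j)$, $j=0,1$, for the two halves of $f$.

\section{Fourier transforms on subcubes}\label{sec:subcubes}
Write $(1-z)/(1+z)=it$ for $|z|=1$. Under the probability measure $2^{-q/p}|1+z|^q\dd z$ the real variable $t$ has density proportional to $(1+t^2)^{-q/2-1}$. Hence it is symmetric,
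\begin{equation}\label{eq:moments}
\E\,t^2=\varrho:=\frac1{q-1}<p-1,\quad\text{and}\quad\E|t|^3<\infty.
\end{equation}

Let $Q$ be as in \eqref{eq:subcube}. The variables $z_j=e^{-2\pi iv_j\cdot\xi}$ are independent and uniform on the circle, and $|\widehat{\one_Q}|=\prod_j|1+z_j|$. Thus $\|\widehat{\one_Q}\|_q=|Q|^{1/p}$, so all members of $\mathcal{E}$ attain equality in \eqref{eq:CKS}. Let $\mu_Q$ be the probability measure $|Q|^{-q/p}|\widehat{\one_Q}|^q\dd\xi$.

A function $g$ supported in $Q$ has a Walsh expansion $g=\sum_Sg_S\prod_{j\in S}(-1)^{\epsilon_j}$, with $S\subseteq\{1,\ldots,n\}$, and then
\begin{equation}\label{eq:walsh}
\widehat g\,/\,\widehat{\one_Q}=\sum_Sg_S\prod_{j\in S}it_j,
\end{equation}
where, under $\mu_Q$, the $t_j$ are independent copies of $t$. Writing $\E_Q$ for the average over $Q$, we can state Bonami's inequality \cite{Bon70} as
\begin{equation}\label{eq:bonami}
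\sum_S(p-1)^{|S|}|g_S|^2\leq(\E_Q|g|^p)^{2/p}.
\end{equation}

The cosets of the lattice $\Z v_1+\cdots+\Z v_n$ partition $\{0,1\}^d$ into subcubes, which we call \emph{cells}. The directions of each cell are among the $v_j$, and $Q$ is itself a cell. Functions on different cells have Fourier transforms that are orthogonal with respect to the weight $|\widehat{\one_Q}|^{q-2}$, since this weight depends only on $z_1,\ldots,z_n$. Together with \eqref{eq:walsh} this gives, for every $f$,
\begin{equation}\label{eq:mean}
\E_{\mu_Q}\big(\widehat f\,/\,\widehat{\one_Q}\big)=\E_Qf.
\end{equation}

\section{Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:transfer} and \ref{prop:entropy}}
Normalize $\|f\|_p=1$ and apply Proposition \ref{prop:entropy} to $\nu_0=|f|^p$. By Jensen's inequality,
\begin{align*}
\log\|f\|_*&\geq-\frac1{p'}\log|Q|+\E_{\nu'}\log\frac{\nu_0^{1/p}}{\nu'}
=-\frac1pD(\nu'\,\|\,\nu_0)-\frac1{p'}D(\nu'\,\|\,U_Q)\\
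&\geq C\log\big\|\widehat{\nu_0^{1/p_4}}\big\|_4\geq\frac C\gamma\log\|\widehat f\|_q,
\end{align*}
the last step being Proposition \ref{prop:transfer}. This is \eqref{eq:refined} with $\theta=\gamma/C$. Next, \eqref{eq:mean} gives
\[ |\E_Qf|\leq\|\widehat f/\widehat{\one_Q}\|_{\textup{L}^q(\mu_Q)}=|Q|^{-1/p}\|\widehat f\|_q \]
for every subcube $Q$, which is the second claim.

\section{Proof of Corollary \ref{cor:energy}}
Take $q=2\kappa$, so that $r(\kappa)=q/p$, and note that
\[ \frac{\|\one_A\|_*}{\|\one_A\|_p}=\max_Q\Big(\frac{|A\cap Q|}{|A|}\Big)^{1/p}\Big(\frac{|A\cap Q|}{|Q|}\Big)^{1/p'}. \]
By \eqref{eq:refined} the hypothesis makes this at least $K^{-1/(q\theta)}$. Both factors are at most $1$, so the first claim holds with $C=p'/(q\theta)$. The converse follows from $\|\one_A\|_*\leq\|\widehat{\one_A}\|_q$.

\section{Proof of Lemma \ref{lm:twopoint}}
By symmetry and continuity we can put $x=1/(1+e^{pu})$ with $u>0$. Let
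\[ \Phi(u):=\int|e^{u/2}+e^{-u/2}z|^q\dd z,\quad \Theta(u):=\ln\Phi(u)-\frac qp\ln\Big(2\cosh\frac{pu}2\Big), \]
so that the norm in the lemma equals $e^{\Theta/q}$. We have $|e^{u/2}+e^{-u/2}z|^2=|1+z|^2+v$, where $v=2\cosh u-2$. Also $\int|1+z|^{q-2}\dd z=2^{q/p}q'/4$ by \eqref{eq:moments}, since $|1+z|^2=4/(1+t^2)$. Hence
\begin{equation}\label{eq:expansion}
\Theta(u)=\frac q8(q'-p)v+o(v)\quad\text{as }u\to0.
\end{equation}
As $u\to\infty$ we have $\Phi=e^{qu/2}(1+O(e^{-2u}))$, so $\Theta\sim-(q/p)e^{-pu}$. By \eqref{eq:exponents} these two expansions prove the lemma near $x=1/2$ and $x=0$. It remains to show that $\Theta<0$ on $(0,\infty)$.

The function $M=2\cosh u+2\cos\phi$ satisfies $M_{uu}+M_{\phi\phi}=4\cosh u-M$ and $M_u^2+M_\phi^2=M(4\cosh u-M)$. Therefore
\[ (\partial_u^2+\partial_\phi^2)M^{q/2}=q\coth u\;\partial_uM^{q/2}-\frac{q^2}4M^{q/2}, \]
and averaging in $\phi$ gives $\Phi''=q\coth u\,\Phi'-q^2\Phi/4$. Put $y=2\Phi'/(q\Phi)$ and $w=\tanh(pu/2)$. Then $\Theta'=\frac q2(y-w)$, $y'=\frac q2(2y\coth u-1-y^2)$, and $w'=\frac p2(1-w^2)$, so
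\[ (y-w)'=\frac q2(2\coth u-y-w)(y-w)+\frac{1-w^2}2\Big(q\,\frac{\sinh((p-1)u)}{\sinh u}-p\Big). \]
The last bracket decreases in $u$, because $0<p-1<1$. Thus, after multiplication by a positive integrating factor, $\Theta'$ first increases and then decreases. In particular, it cannot take the signs $+,-,+$ in this order. However, $\Theta$ is negative near $0$ and near $\infty$, and it tends to $0$ at $\infty$. A point with $\Theta\geq0$ would force exactly that sequence of signs.

\section{Proof of Proposition \ref{prop:transfer}}

\subsection{An auxiliary norm}
For $\vartheta\in(0,1/4]$ let $N(f)$ be the norm obtained by complex interpolation, with parameter $\vartheta$, between the norms $\|f\|_2$ and $\|\widehat f\|_4$ on the space of functions on $\{0,1\}^d$. Then
\begin{equation}\label{eq:Nbound}
N(f)\leq\|f\|_2^{1-\vartheta}\|\widehat f\|_4^{\vartheta},
\end{equation}
$N(f)=|f|$ when $d=0$, and $N$ is invariant under modulations. Put
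\[ \frac1m=\frac{1-\vartheta}2+\frac\vartheta4,\quad \Lambda=2^{(1-\vartheta)/2}\,6^{\vartheta/4}. \]

We need the following form of Stein's interpolation theorem, which follows from \cite[Lemma 4.3.2]{BL76} and H\"older's inequality. Let $S_\zeta$ be a random linear map between two of these spaces which, for each outcome, is a bounded analytic function of $\zeta$ on the strip $0\leq\Re\zeta\leq1$. Suppose that $\E\|S_\zeta f\|_2^2\leq M_0^2\|f\|_2^2$ for $\Re\zeta=0$ and $\E\|\widehat{S_\zeta f}\|_4^4\leq M_1^4\|\widehat f\|_4^4$ for $\Re\zeta=1$. Then
\[ \big(\E\,N(S_\vartheta f)^m\big)^{1/m}\leq M_0^{1-\vartheta}M_1^\vartheta N(f). \]

\begin{lemma}\label{lm:norm}
If $\vartheta$ is small enough in terms of $q$, then $m<q$, and the function $A(z):=N(f_0+zf_1)$ satisfies, for all $f$ and all $|\omega|=1$,
\[ \int A(z)^m\dd z\leq N(f)^m,\quad\int A(\omega z)^m|1+z|^{q-m}\dd z\leq2^{q/p}\Lambda^{-m}N(f)^m. \]
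\end{lemma}

\begin{proof}
The first bound follows by interpolation, since $f\mapsto f_0+zf_1$ is an isometry at both endpoints. In the second we can take $\omega=1$. With $f_\pm=(f_0\pm f_1)/2$ and $t$ as in Section \ref{sec:subcubes} we have $f_0+zf_1=(1+z)(f_++itf_-)$, so the claim becomes $\E\,N(f_++itf_-)^m\leq\Lambda^{-m}N(f)^m$. Consider
\[ S_\zeta f:=f_++i\tau f_-,\quad\tau:=t\,(3+3|t|)^{2(\vartheta-\zeta)}. \]
The complex random variable $\tau$ is symmetric.

For $\Re\zeta=0$ we have $\E|\tau|^2=\E\,t^2(3+3|t|)^{4\vartheta}$. By \eqref{eq:moments} this tends to $\varrho<1$ as $\vartheta\to0$. For small $\vartheta$ we thus get
\[ \E\|S_\zeta f\|_2^2\leq\|f_+\|_2^2+\|f_-\|_2^2=\frac12\|f\|_2^2. \]
For $\Re\zeta=1$ we have $|\tau|\leq1/3$, so all $a,b\in\mathbb{C}$ satisfy
\begin{align*}
\E|a+i\tau b|^4&\leq|a|^4+\frac23|a|^2|b|^2+|b|^4\\
&\leq(|a|^2+|b|^2)^2-\frac43(\Re a\bar b)^2=\frac16\int|(a+b)+z(a-b)|^4\dd z.
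\end{align*}
Taking $a=\widehat{f_+}(\xi)$, $b=\widehat{f_-}(\xi)$ and integrating gives $\E\|\widehat{S_\zeta f}\|_4^4\leq\|\widehat f\|_4^4/6$. Interpolation completes the proof.
\end{proof}

\subsection{Induction on the dimension}
Fix $\vartheta$ as in Lemma \ref{lm:norm}. For small $\lambda>0$ define $p_0$ by $2^{1/p}=2^{(1-\lambda)/p_0}\Lambda^\lambda$.

\begin{lemma}\label{lm:scalar}
If $\lambda$ is small enough in terms of $q$, then every $A$ from Lemma \ref{lm:norm} and all $a,b\in\mathbb{C}$ satisfy
\[ \int A(z)^{q\lambda}|a+bz|^{q(1-\lambda)}\dd z\leq N(f)^{q\lambda}\big(|a|^{p_0}+|b|^{p_0}\big)^{q(1-\lambda)/p_0}. \]
\end{lemma}

\begin{proof}
By homogeneity and rotation assume $N(f)=1$ and $a\geq b\geq0$. Put $\eta=q\lambda/m$ and $q_0=q(1-\lambda)/(1-\eta)$. Then $p_0\to p$ and $q_0\to q$ as $\lambda\to0$.

First let $a=e^{u/2}$, $b=e^{-u/2}$, and $v=2\cosh u-2$. By H\"older's inequality and the second bound of Lemma \ref{lm:norm}, the left hand side is at most
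\[ \big(2^{q/p}\Lambda^{-m}\big)^\eta\Big(\int\big(|1+z|^2+v\big)^{q_0/2}|1+z|^{q-q_0}\dd z\Big)^{1-\eta}. \]
Let $R(\lambda,v)$ be the natural logarithm of this quantity divided by the right hand side. The definition of $p_0$ gives $R(\lambda,0)=0$. By dominated convergence $\partial_vR$ is continuous for small $\lambda,v\geq0$, and $\partial_vR(0,0)<0$ by \eqref{eq:expansion}. Hence there is $b_1<1$ such that the claim holds for $b/a\geq b_1$ and all small $\lambda$.

Now let $a=1$ and $b\leq b_1$. By H\"older's inequality and the first bound of Lemma \ref{lm:norm}, it suffices to show $\|1+bz\|_{q_0}\leq(1+b^{p_0})^{1/p_0}$. The left hand side is $1+O(b^2)$ and $p<2$, so this holds for $b\leq b_0$ with some $b_0>0$, uniformly in small $\lambda$. For $b_0\leq b\leq b_1$ and small $\lambda$ it follows from Lemma \ref{lm:twopoint} by continuity.
\end{proof}

Fix such a $\lambda$, also ensuring $q(1-\lambda)\geq p_0$. We claim that
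\begin{equation}\label{eq:induct}
\|\widehat f\|_q\leq N(f)^\lambda\|f\|_{p_0}^{1-\lambda}.
\end{equation}
This is trivial for $d=0$. For $d\geq1$ apply the induction hypothesis to $f_0+zf_1$, and then use Minkowski's inequality and Lemma \ref{lm:scalar}. With $k=q(1-\lambda)$ this gives
\begin{align*}
\|\widehat f\|_q^q&\leq\int A(z)^{q\lambda}\|f_0+zf_1\|_{p_0}^{k}\dd z\\
&\leq\bigg(\sum_x\Big(\int A(z)^{q\lambda}|f_0(x)+zf_1(x)|^k\dd z\Big)^{p_0/k}\bigg)^{k/p_0}\leq N(f)^{q\lambda}\|f\|_{p_0}^k.
\end{align*}

\subsection{Tensor powers}
Put $\gamma=\lambda\vartheta$, so that
\[ \frac1p=\frac{1-\lambda}{p_0}+\frac{\lambda(1-\vartheta)}2+\frac\gamma{p_4}. \]
Let $f$ and $g$ be as in the proposition. The modulus of the tensor power $f^{\otimes n}$ takes at most $(n+1)^{2^d}$ values. Let $F$ be the restriction of $f^{\otimes n}$ to a level set $L$ on which this modulus equals $a>0$. Then $a^p|L|\leq1$ and $a^{p/p_4}\one_L\leq g^{\otimes n}$. The $\textup{L}^4$ norm of a Fourier transform does not decrease when the function is replaced with a majorant of its modulus. Hence \eqref{eq:induct} and \eqref{eq:Nbound} give
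\[ \|\widehat F\|_q\leq a\,|L|^{1/p-\gamma/p_4}\|\widehat{\one_L}\|_4^\gamma=\big(a^p|L|\big)^{1/p-\gamma/p_4}\big\|a^{p/p_4}\widehat{\one_L}\big\|_4^\gamma\leq\|\widehat g\|_4^{n\gamma}. \]
Summing over the level sets we get $\|\widehat f\|_q^n\leq(n+1)^{2^d}\|\widehat g\|_4^{n\gamma}$. It remains to take $n$-th roots and let $n\to\infty$.

\section{Proof of Proposition \ref{prop:entropy}}
In this section all constants are absolute, $h_2$ is the binary entropy function, and
\[ r:=\log6=4/p_4,\quad s:=7/4>p_4,\quad\delta:=10^{-5}. \]

\subsection{Regularization}
Let $g\geq0$, supported in the support of $\nu_0$, maximize $\|\widehat g\|_4$ under the constraint that $\nu:=g^s\nu_0^{1-s/p_4}$ is a probability distribution. The function $\nu_0^{1/p_4}$ is one of the competitors. Let $\X=(X^1,X^2,X^3,X^4)$ be a random quadruple with $X^1+X^2=X^3+X^4$ and with probabilities $\prod_ag(x^a)/\|\widehat g\|_4^4$. The symmetries of its law act transitively on the four entries.

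Maximality means that $\|\widehat{mg}\|_4\leq\|\widehat g\|_4\|m\|_{\textup{L}^s(\nu)}$ for $m\geq0$. By H\"older's inequality on $\T^d$ we conclude that
\begin{equation}\label{eq:hyper}
\E\prod_{a=1}^4m_a(X^a)\leq\prod_{a=1}^4\|m_a\|_{\textup{L}^s(\nu)}\quad\text{for all }m_a\geq0.
\end{equation}
The first variation at $m_a=1$ shows that each $X^a$ has law $\nu$. Write $X=X^1$ and $\Delta:=rH(X)-H(\X)$. Substituting $g=\nu^{1/s}\nu_0^{1/p_4-1/s}$ into $\log\|\widehat g\|_4^4=H(\X)+4\,\E\log g(X)$ we get
\begin{equation}\label{eq:budget}
\Delta+4\Big(\frac1{p_4}-\frac1s\Big)D(\nu\,\|\,\nu_0)=-\log\|\widehat g\|_4^4\leq-4\log\big\|\widehat{\nu_0^{1/p_4}}\big\|_4.
\end{equation}

Take a minimal subcube containing the support of $\nu$ and identify it with a binary cube via \eqref{eq:subcube}. This preserves additive quadruples and carries subcubes to subcubes. We can thus assume that $\nu$ is not supported in a proper subcube of $\{0,1\}^d$.

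We need three consequences of \eqref{eq:hyper}. First, if $\nu(E)\leq1/2$, then $\PP(X^1,X^2\in E)\leq\nu(E)^{8/7}\leq2^{-1/7}\nu(E)$. Hence every set $E$ satisfies
\begin{equation}\label{eq:gap}
\min\{\nu(E),1-\nu(E)\}\lesssim\PP\big(\one_E(X^1)\neq\one_E(X^2)\big).
\end{equation}
Second, let $\ell$ be an affine function and $\eta=\PP(\ell(X)\neq0)$. If $\ell(X^1)\neq0$, then $\ell(X^a)\neq0$ for some $a\neq1$, so $\eta\leq3\eta^{8/7}$. Thus $\eta=0$ or $\eta\geq3^{-7}$. Taking $\ell=x_i-x_j$ and $\ell=x_i+x_j-1$ we get
\begin{equation}\label{eq:rigid}
3^{-7}\leq\PP(X_i=X_j)\leq1-3^{-7}\quad\text{for }i\neq j.
\end{equation}
Third, every finitely valued random variable $W$ coupled with $\X$ satisfies
\begin{equation}\label{eq:sdpi}
I(W;X^1)+I(W;X^3)\leq s\,H(W).
\end{equation}
Indeed, for $a=1,3$ let $m_a^s$ be the density with respect to $\nu$ of the law of $X^a$ given $W=w$. By \eqref{eq:hyper},
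\[ \E\big[m_1(X^1)m_3(X^3)\mid W=w\big]\leq1/\PP(W=w). \]
Now take logarithms, use Jensen's inequality, and average over $w$.

For sets of coordinates $S,P$ write
\[ H(S|P):=H(X_S|X_P),\quad\Delta(S|P):=rH(S|P)-H(\X_S|\X_P), \]
omitting $P$ when it is empty. Both quantities obey the chain rule. Our goal is to find a partition $\{1,\ldots,d\}=B\cup J$ with
\begin{equation}\label{eq:goal}
|B|-H(B)+H(J)\lesssim\Delta.
\end{equation}
This suffices. Indeed, let $\nu_y$ be the law of $X$ given $X_J=y$, and let $Q_y=\{x:x_J=y\}$. The average of $D(\nu_y\|\nu_0)+D(\nu_y\|U_{Q_y})$ over $y$ equals
\[ D(\nu\,\|\,\nu_0)+H(J)+|B|-H(B|J)\leq D(\nu\,\|\,\nu_0)+|B|-H(B)+2H(J). \]
Since $\Delta\geq0$, as we will see shortly, \eqref{eq:budget} and \eqref{eq:goal} then provide a suitable $y$.

\subsection{One coordinate}
Each $\X_i$ takes values in
\[ \Omega:=\{0000,\,1111,\,1010,\,0101,\,1001,\,0110\}. \]
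For a distribution $\pi$ on $\Omega$ let $\pi_a$ be the probability that the $a$-th entry is $1$, and put $\df(\pi):=\frac r4\sum_ah_2(\pi_a)-H(\pi)$.

\begin{lemma}\label{lm:def}
We have $\df(\pi)\geq0$, with equality only for the uniform distribution and the point masses. Near the former $\df(\pi)\gtrsim1-h_2(\pi_1)$, and near the latter $\df(\pi)\gtrsim h_2(\pi_1)$.
\end{lemma}

\begin{proof}
Let $\varphi_a(0)=(1-\pi_a)^{1/p_4}$ and $\varphi_a(1)=\pi_a^{1/p_4}$. By the inequalities of Jensen and H\"older,
\[ -\df(\pi)\leq\log\sum_{\omega\in\Omega}\prod_a\varphi_a(\omega_a)\leq\sum_a\log\|\widehat{\varphi_a}\|_4. \]
Lemma \ref{lm:twopoint} gives $\df(\pi)\gtrsim\sum_a\pi_a(1-\pi_a)(1-2\pi_a)^2$, which proves nonnegativity and the bound near the uniform distribution. If $\df(\pi)=0$, then each $\pi_a$ is $0$, $1/2$, or $1$, all $|\widehat{\varphi_a}|$ coincide, and $\pi$ is proportional to $\prod_a\varphi_a$. This leaves only the stated cases.

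Finally, let $\pi$ give mass $1-\eta$ to one element of $\Omega$, with $\eta$ small. Any other element differs from it in at least two entries, so $\sum_ah_2(\pi_a)\geq2\eta\log(1/\eta)$. On the other hand, $H(\pi)\leq\eta\log(1/\eta)+4\eta$. As $r>2$, we get $\df(\pi)\gtrsim h_2(\eta)\geq h_2(\pi_1)$.
\end{proof}

If $i\notin P$ and $\pi$ is the conditional law of $\X_i$ given $\X_P$, then by symmetry
\begin{equation}\label{eq:step}
\Delta(i|P)=\E\df(\pi)+r\,I(X_i^a;\X_P\,|\,X_P^a)\quad\text{for each }a.
\end{equation}
Hence all $\Delta(S|P)$ are nonnegative. By the chain rule, $\Delta(S'|P')\leq\Delta(S|P)$ whenever $P\subseteq P'$ and $P'\cup S'\subseteq P\cup S$.

\begin{lemma}\label{lm:dichotomy}
For $i\notin P$ we have $\min\{H(i|P),1-H(i|P)\}\lesssim\Delta(i|P)$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\Delta(i|P)$, $\sigma(x)=\PP(X_i=1\,|\,X_P=x_P)$, and $E=\{x:1/4\leq\sigma(x)\leq3/4\}$. By \eqref{eq:step} and Pinsker's inequality, $\E|\pi_a-\sigma(X^a)|^2\lesssim\varepsilon$. Choose small neighborhoods as in Lemma \ref{lm:def}; outside them $\df(\pi)\gtrsim1$. By Markov's inequality, with probability $1-O(\varepsilon)$ one of two alternatives occurs:
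\begin{itemize}
\item $\pi$ is near the uniform distribution and $X^1,X^2\in E$;
\item $\pi$ is near a point mass and $X^1,X^2\notin E$.
\end{itemize}
By \eqref{eq:gap} a single one of them has probability $1-O(\varepsilon)$. Since $H(i|P)=\E\,h_2(\pi_1)+O(\varepsilon)$ by \eqref{eq:step}, Lemma \ref{lm:def} finishes the proof.
\end{proof}

\begin{lemma}\label{lm:basis}
Let $S,P$ be disjoint and $\alpha\in\{1/2,1-\delta\}$. There exists $S'\subseteq S$ such that $H(I|P)\geq\alpha|I|$ for all $I\subseteq S'$ and
\[ |S'|-H(S'|P)+H(S|P\cup S')\lesssim\Delta(S|P). \]
\end{lemma}

\begin{proof}
Go through $S$ and retain an element if its entropy, given $P$ and the elements retained so far, is at least $\alpha$. This gives the first property. Now list the retained elements first, in the same order, and the others after them. In this order each retained element has conditional entropy at least $1/2$, and each other element has conditional entropy below $\alpha$. Apply Lemma \ref{lm:dichotomy} to all of them and use the chain rule.
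\end{proof}

\subsection{Two coordinates}
The next lemma shows that a coordinate cannot pass from being free to being determined at no cost.

\begin{lemma}\label{lm:pair}
If $i,j\notin P$ are distinct and $H(i|P)\geq1/2>H(i|P\cup\{j\})$, then $\Delta(\{i,j\}|P)\gtrsim1$.
\end{lemma}

\begin{proof}
Suppose that $\Delta(\{i,j\}|P)=o(1)$ along a sequence of examples. By Lemma \ref{lm:dichotomy}, $H(i|P)=1-o(1)$ and $H(i|P\cup\{j\})=o(1)$. Thus, with probability $1-o(1)$, the bit $X_i$ is a function of $(X_P,X_j)$ that is not constant in $X_j$. In other words, there is a Boolean function $c$ such that $X_i\oplus X_j=c(X_P)$ with probability $1-o(1)$, where $\oplus$ is addition modulo $2$.

Moreover, $H(j|P)\geq I(X_i;X_j|X_P)=1-o(1)$. By \eqref{eq:step} and Lemma \ref{lm:def}, the law of $\X_j$ given $\X_P$ converges in probability to the uniform distribution on $\Omega$. The vector $\mathbf{c}=(c(X_P^a))_{a=1}^4$ is determined by $\X_P$, and $\X_j\oplus\mathbf{c}=\X_i\in\Omega$ with probability $1-o(1)$. Therefore $\Omega\oplus\mathbf{c}=\Omega$ with probability $1-o(1)$.

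This forces $\mathbf{c}\in\{0000,1111\}$, since $\mathbf{c}$ must lie in $\Omega$ and each of the other four elements sends some member of $\Omega$ to $0011$. By \eqref{eq:gap}, $c(X_P)$ is constant with probability $1-o(1)$, which contradicts \eqref{eq:rigid}.
\end{proof}

\subsection{Large blocks}
Many coordinates could become determined in the same step. We then need a cost proportional to their number.

\begin{lemma}\label{lm:block}
Let $I,P$ be disjoint. Suppose that $H(I)\geq(1-\delta)|I|$, that $H(I'|P)\geq\delta|I'|$ for all $I'\subseteq I$, and that $L:=H(I|P)\leq1.1\,\delta|I|$. Then $\Delta(I|P)\gtrsim|I|$.
\end{lemma}

\begin{proof}
Put $G=(\X_P,X_I^2,X_I^4)$ and let $(Y^1,Y^3)$ be a copy of $(X_I^1,X_I^3)$ that is independent of $\X$ conditionally on $G$. Since $G$ determines $X_I^1-X_I^3$, we can define
\[ W:=X_I^1-Y^1=X_I^3-Y^3. \]
For $a=1,3$ we have $H(W|X^a)\leq H(Y^a|X_P^a)=L$. Hence \eqref{eq:sdpi} gives $2H(W)-2L\leq sH(W)$, that is, $H(W)\leq8L$.

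If $W_l\neq0$, then $W_l$ determines $X_l$. Thus $H(I)\leq H(W)+\sum_{l\in I}\PP(W_l=0)$, and so
\[ \sum_{l\in I}\PP(W_l\neq0)\leq\delta|I|+8L\leq10\,\delta|I|. \]
With $\sigma=\PP(X_l=1|G)$, the elementary bound $h_2(\sigma)^2\leq4\sigma(1-\sigma)$ gives
\[ \PP(W_l\neq0)=2\,\E\,\sigma(1-\sigma)\geq\frac12H(X_l|G)^2. \]
Consequently, $I_0:=\{l\in I:H(X_l|G)\leq1/10\}$ has at least $(1-2000\,\delta)|I|=0.98|I|$ elements, and $H(I_0|P)\geq0.98\,\delta|I|\geq0.89L$.

Lemma \ref{lm:basis} with $\alpha=1/2$ provides $I_1\subseteq I_0$ with $|I_1|\leq2L$ and $H(I_1|P)\geq0.89L-O(\Delta(I|P))$. Since $G$ and $X_I^1$ determine $\X_I$,
\begin{align*}
rL-\Delta(I|P)=H(\X_I|\X_P)&\leq H(X_I^2,X_I^4|\X_P)+H(X_{I_1}|G)+H(I|P\cup I_1)\\
&\leq2L+0.2L+0.11L+O(\Delta(I|P)).
\end{align*}
As $r>2.58$ and $L\geq\delta|I|$, the claim follows.
\end{proof}

\subsection{Completion of the proof}
Apply Lemma \ref{lm:basis} to the set of all coordinates with $\alpha=1/2$. This gives $B=\{j_1,\ldots,j_n\}$, with complement $J$, such that $|B|-H(B)+H(J|B)\lesssim\Delta$. Apply it again to $J$ with $\alpha=1-\delta$. This gives $T\subseteq J$ such that $H(J|T)\lesssim\Delta$ and $H(I)\geq(1-\delta)|I|$ for all $I\subseteq T$. Since $H(J)\leq|T|+H(J|T)$, the estimate \eqref{eq:goal} reduces to $|T|\lesssim\Delta$.

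Start from $P_0=\emptyset$ and $T_0=T$. For $k=1,\ldots,n$ let $I_k$ be a largest subset of $T_{k-1}$, possibly empty, with
\begin{equation}\label{eq:violate}
H(I_k|P_{k-1}\cup\{j_k\})\leq\delta|I_k|,
\end{equation}
and put $P_k=P_{k-1}\cup\{j_k\}\cup I_k$ and $T_k=T_{k-1}\setminus I_k$. Then
\begin{equation}\label{eq:invariant}
H(I|P_k)\geq\delta|I|\quad\text{for all }I\subseteq T_k.
\end{equation}
For $k=0$ this follows from the choice of $T$, and for $k\geq1$ from the maximality of $I_k$ and the chain rule. We claim that
\begin{equation}\label{eq:pay}
|I_k|\lesssim\Delta(P_k|P_{k-1}).
\end{equation}

If $|I_k|\geq10/\delta$, then $H(I_k|P_{k-1})\leq\delta|I_k|+1\leq1.1\,\delta|I_k|$, so Lemma \ref{lm:block} applies to $I_k$ and $P_{k-1}$.

If $0<|I_k|<10/\delta$, then it suffices to show $\Delta(P_k|P_{k-1})\gtrsim1$. By \eqref{eq:violate} some $i\in I_k$ has $H(i|P_k\setminus\{i\})\leq\delta$, while $H(i|P_{k-1})\geq\delta$ by \eqref{eq:invariant}. When $H(i|P_{k-1})<1/2$ we use Lemma \ref{lm:dichotomy}. Otherwise we add the other elements of $P_k\setminus P_{k-1}$ to $P_{k-1}$ one at a time, and we use Lemma \ref{lm:pair} at the step where the conditional entropy of $X_i$ drops below $1/2$. This proves \eqref{eq:pay}.

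Summing \eqref{eq:pay} gives $|T\setminus T_n|\lesssim\Delta$. Finally, $B\subseteq P_n$, so \eqref{eq:invariant} yields $\delta|T_n|\leq H(J|B)\lesssim\Delta$. Therefore $|T|\lesssim\Delta$, and the proposition is proved.

\section{Proof of Theorem \ref{thm:stability}}
Put $\mathcal{D}(f):=\|f\|_p^p-\|\widehat f\|_q^p\geq0$. We need to show $\rho(f)^2\|f\|_p^p\lesssim\mathcal{D}(f)$. The statement about equality then follows, because $\mathcal{E}$ is closed. All $o(1)$ terms below are uniform in the dimension.

\subsection{Local analysis}

\begin{lemma}\label{lm:local}
There exist $\rho_0,C_0>0$, depending only on $q$, such that $\rho(f)\leq\rho_0$ implies $\rho(f)^2\|f\|_p^p\leq C_0\mathcal{D}(f)$.
\end{lemma}

\begin{proof}
Let $Q$ be the support of an element of $\mathcal{E}$ nearest to $f$, and write $\|\cdot\|=|Q|^{-1/p}\|\cdot\|_p$. Modulate $f$ so that $|\widehat{f\one_Q}|$ is maximal at the origin, and scale it so that $\E_Qf=1$. Then $\|f\|\leq1+O(\rho_0)$ and $\|f+\one_Q\|\geq2$. By uniform convexity, $h:=f-\one_Q$ satisfies $\varepsilon:=\|h\|=o(1)$ as $\rho_0\to0$. Also $\rho(f)\leq\varepsilon$. The Walsh coefficients of $h|_Q$ satisfy $h_\emptyset=0$ and, by stationarity at the origin, $\Im h_{\{j\}}=0$ for all $j$.

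For small $\eta>0$ split $h=a+b$, where $a$ is the restriction of $h$ to $Q\cap\{|h|\leq\eta\}$. The quantity $|1+w|^p-1-p\Re w$ is at least $\frac p2(p-1-O(\eta))|w|^2$ for $|w|\leq\eta$, and at least $c_\eta|w|^p$ otherwise, with $0<c_\eta\leq1$. Hence
\begin{equation}\label{eq:lower}
\|f\|^p\geq1+\frac p2\big(p-1-O(\eta)\big)\E_Q|a|^2+c_\eta\|b\|^p.
\end{equation}

For a function $g$ on the cube put $u_g=\widehat g/\widehat{\one_Q}$ and
\[ \mathcal{B}(g):=\E_{\mu_Q}\big[(q-1)(\Re u_g)^2+(\Im u_g)^2\big]. \]
By \eqref{eq:CKS} we have $\|u_g\|_{\textup{L}^q(\mu_Q)}\leq\|g\|$, and by \eqref{eq:mean} we have $\E_{\mu_Q}u_h=0$. Taylor's formula for $|1+u_h|^q$ therefore gives
\begin{equation}\label{eq:upper}
|Q|^{-1}\|\widehat f\|_q^p=\|1+u_h\|_{\textup{L}^q(\mu_Q)}^p\leq1+\frac p2\mathcal{B}(h)+O\big(\varepsilon^{\min\{3,q\}}\big).
\end{equation}
The monomials $\prod_{j\in S}t_j$ are real and orthogonal, so \eqref{eq:walsh} and $(q-1)\varrho=1$ yield
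\begin{align*}
\mathcal{B}(a)&=\sum_S\varrho^{|S|}\Big((q-1)\big(\Re(i^{|S|}a_S)\big)^2+\big(\Im(i^{|S|}a_S)\big)^2\Big)\\
&\leq\varrho\,\E_Q|a|^2+(q-1)|a_\emptyset|^2+\sum_j(\Im a_{\{j\}})^2.
\end{align*}
In the last two terms $a$ can be replaced with $-b|_Q$, so they are $O(\|b\|^2)$ by \eqref{eq:bonami}. Since $\mathcal{B}^{1/2}$ is a seminorm and $\mathcal{B}(b)\lesssim\|b\|^2$, we obtain
\[ \mathcal{B}(h)\leq(1+\eta)\varrho\,\E_Q|a|^2+C_\eta\|b\|^2. \]

Recall that $\varrho<p-1$ and $p<2$. Choose first $\eta$ and then $\rho_0$ small, and subtract \eqref{eq:upper} from \eqref{eq:lower}. As $\|a\|^2\leq\E_Q|a|^2$, we get
\[ |Q|^{-1}\mathcal{D}(f)\geq c\big(\|a\|^2+\|b\|^p\big)-O\big(\varepsilon^{\min\{3,q\}}\big)\gtrsim\varepsilon^2.\qedhere \]
\end{proof}

\subsection{Recovering a function from the modulus of its transform}

\begin{lemma}\label{lm:retrieval}
Let $e\in\mathcal{E}$ and let $g$ be supported in the cube, with $\|e\|_p=\|g\|_p=1$. If $\int|\widehat g|^2|\widehat e\,|^{q-2}=1-o(1)$, then $\|g-\omega\,e(\cdot-v)\|_p=o(1)$ for some $|\omega|=1$ and some translate $e(\cdot-v)$ supported in the cube.
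\end{lemma}

\begin{proof}
We can assume $e=|Q|^{-1/p}\one_Q$. Split $g=\sum_Rg^R$ over the cells $R$ of Section \ref{sec:subcubes}, and let $k(R)$ be the number of directions of $Q$ missing from $R$. Put $\beta=2^{-(q-2)/p}\int|1+z|^{q-2}\dd z$ and $\sigma=\varrho/(p-1)$. Both are less than $1$. By orthogonality, \eqref{eq:walsh}, and \eqref{eq:bonami},
\begin{align*}
\int|\widehat g|^2|\widehat e\,|^{q-2}&=\sum_R\beta^{k(R)}|R|^{2/p}\sum_S\varrho^{|S|}|g^R_S|^2\\
&\leq\sum_R\beta^{k(R)}\Big(\sigma\|g^R\|_p^2+(1-\sigma)|R|^{2/p}|\E_Rg|^2\Big).
\end{align*}
Each summand is at most $\|g^R\|_p^2$, while $\sum_R\|g^R\|_p^p=1$ and $p<2$. Thus a single cell $R$ has $\|g^R\|_p=1-o(1)$. For this cell $k(R)=0$, so it is a translate of $Q$, and $|R|^{1/p}|\E_Rg|=1-o(1)$. Uniform convexity completes the proof.
\end{proof}

\subsection{Induction on the dimension}
By Lemma \ref{lm:local} and $\rho\leq1$, it suffices to find $\varepsilon_0>0$, depending only on $q$, such that
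\begin{equation}\label{eq:global}
\mathcal{D}(f)\leq\varepsilon_0\|f\|_p^p\quad\Longrightarrow\quad\rho(f)\leq\rho_0.
\end{equation}
This is trivial for $d=0$. If it holds in dimension $d-1$, then Lemma \ref{lm:local} improves its conclusion there to $\rho\leq(C_0\varepsilon_0)^{1/2}$, which is $o(1)$ as $\varepsilon_0\to0$. In dimension $d$ it is therefore enough to deduce $\rho(f)=o(1)$ from this.

Let $\|f\|_p=1$, $\mathcal{D}(f)\leq\varepsilon_0\leq1/2$, and $a_j=\|\widehat{f_j}\|_q$. Lemma \ref{lm:twopoint} and Minkowski's inequality give
\begin{equation}\label{eq:mink}
\|\widehat f\|_q^p\leq\big\||\widehat{f_0}|^p+|\widehat{f_1}|^p\big\|_{q/p}\leq a_0^p+a_1^p.
\end{equation}
Thus $\mathcal{D}(f)=\mathcal{D}(f_0)+\mathcal{D}(f_1)+\mathcal{D}'$, where $\mathcal{D}':=a_0^p+a_1^p-\|\widehat f\|_q^p\geq0$. Let $c_1>0$ be a small constant depending only on $q$.

\emph{Case 1: one of the $a_j$, say $a_1$, is at most $c_1$.} The elementary bound $\|a+bz\|_q^2\leq|a|^2+O(|b|^2)$ and Minkowski's inequality give $\|\widehat f\|_q^2\leq a_0^2+O(a_1^2)$. Since $a_0\gtrsim1$ and $p<2$, we get $\mathcal{D}'\geq a_1^p/2$ if $c_1$ is small. Hence
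\[ \varepsilon_0\geq\mathcal{D}(f_0)+\frac12\|f_1\|_p^p. \]
It follows that $\|f_1\|_p=o(1)$ and $\mathcal{D}(f_0)\leq\varepsilon_0\|f_0\|_p^p$. By induction $\rho(f_0)=o(1)$, so $\rho(f)=o(1)$.

\emph{Case 2: $a_0,a_1>c_1$.} The second inequality in \eqref{eq:mink} is an equality up to $\varepsilon_0$. Uniform convexity of $\textup{L}^{q/p}$ and the bound $|x-y|^p\leq|x^p-y^p|$ for $x,y\geq0$ give
\[ \big\||\widehat{f_0}|/a_0-|\widehat{f_1}|/a_1\big\|_q=o(1). \]
The norm $\|\widehat f\|_q$ depends only on $|\widehat{f_0}|$ and $|\widehat{f_1}|$, so it equals $\|a_0+a_1z\|_q+o(1)$. Lemma \ref{lm:twopoint} now forces $a_0-a_1=o(1)$. Hence all four numbers $a_j$ and $\|f_j\|_p$ equal $2^{-1/p}+o(1)$.

At least one half, say $f_0$, satisfies $\mathcal{D}(f_0)\leq\varepsilon_0\|f_0\|_p^p$. By induction $\|2^{1/p}f_0-e\|_p=o(1)$ for some $e\in\mathcal{E}$ with $\|e\|_p=1$. By \eqref{eq:CKS} the function $g=f_1/\|f_1\|_p$ then satisfies $\||\widehat g|-|\widehat e\,|\|_q=o(1)$, so Lemma \ref{lm:retrieval} applies. We conclude that $2^{1/p}f$ is within $o(1)$ of the function whose halves are $e$ and $\omega\,e(\cdot-v)$. Since $e$ and its translate are both supported in the cube, $v$ vanishes on the supports of the directions of $e$. That function therefore belongs to $\mathcal{E}$, with the additional direction $(v,1)$. Thus $\rho(f)=o(1)$, which proves \eqref{eq:global} and the theorem.

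\end{document}
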